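\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cO{\mathcal O}\def\cH{\mathcal H}
\def\cF{\mathcal F}\def\cZ{\mathcal Z}\def\cG{\mathcal G}\def\cL{\mathcal L}
\def\bZ{\mathbb Z}\def\bR{\mathbb R}\def\bT{\mathbb T}\def\bE{\mathbb E}
\def\eps{\varepsilon}\def\vf{\varphi}\def\op{\mathrm{op}}
\def\symb{\widetilde M^{\infty,\cA}}
\def\rel{\operatorname{rel}}

\begin{document}

\title[Almost diagonalization and norm control]{Almost diagonalization by arbitrary frames and norm-controlled inversion in generalized Sj\"ostrand classes}
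\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gr\"ochenig and Rzeszotnik characterized the symbol class $\symb$ of a solid convolution algebra $\cA$ by almost diagonalization with respect to a tight Gabor frame. For an arbitrary solid quasi-Banach algebra we show that this characterization extends to all Gabor frames, and to all frames of time-frequency molecules, exactly when $\cA$ is inverse-closed. We give a necessary and sufficient condition on $\cA$ for it to hold with uniform constants. The same condition is equivalent to norm-controlled inversion of the operators. Two simpler criteria turn out to be false: the GRS-condition does not imply inverse-closedness, and the operators need not inherit norm-controlled inversion from $\cA$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the symbol classes $\symb$ that Gr\"ochenig and Rzeszotnik \cite{GR} attached to a solid convolution algebra $\cA$ on a lattice $\Lambda\subset\bR^{2d}$. For $\cA=\ell^1$ one obtains Sj\"ostrand's class \cite{Sj}. Their main theorem \cite[Thm.~4.1]{GR} assumes that $\cG(g,\Lambda)$ is a \emph{tight} Gabor frame with $V_gg\in W(\cA)$. It states that $\sigma\in\symb$ if and only if
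\[
|\langle\sigma^w\pi(\mu)g,\pi(\lambda)g\rangle|\le h(\lambda-\mu)\qquad\text{for some }h\in\cA .
\]
From this they deduce that the operators inherit inverse-closedness from $\cA$.

Further results are known for particular families of algebras. Non-tight lattice frames are allowed for $\ell^1_v$ with a GRS-weight \cite{G06}, and for polynomially weighted $\ell^q$, $q<1$, with Schwartz windows \cite{CG}. Inverse-closedness for weighted and unweighted $\ell^q$, $q<1$, is proved in \cite{CG,GPT,DS}. Norm-controlled inversion fails in $\ell^1$ \cite{Ni}. It is characterized for a class of Beurling algebras in \cite{EE}, and it is established for matrices and convolution operators under growth conditions on the weight in \cite{GK,SS,ShS}. We consider all solid quasi-Banach algebras and ask:
\begin{itemize}
\item For which $\cA$ does every frame characterize the symbol class?
\item For which $\cA$ are the constants in this characterization, and the norms of inverse operators, under control?
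\item Is it enough to check the GRS-condition for the first question, and norm control in $\cA$ itself for the second?
\end{itemize}

The answers rest on one notion. An \emph{$\eps$-envelope} of $a\in\cA$ is a sequence $w\in\cA$ with $w\ge\delta_0$ and
\begin{equation}\label{env}
\sum_{y\in\Lambda}|a(x-y)|\,\big(w(y)-w(x)\big)_+\le\eps\,w(x)\qquad\text{for all }x\in\Lambda .
\end{equation}
We use the following conditions, in which $r(a)=\lim\|a^{*n}\|_\cA^{1/n}$.
\begin{itemize}
\item[(T)] The GRS-condition holds, that is, $r(\delta_\lambda)=1$ for all $\lambda$. Moreover $\inf_F r(|a|1_{\Lambda\setminus F})=0$ for all $a\in\cA$, where $F$ runs over the finite sets.
\item[(E)] Every $a\in\cA$ has an $\eps$-envelope for every $\eps>0$.
\item[(UE)] For every $\eps>0$ there is $\Theta(\eps)<\infty$ such that every $a$ with $\|a\|_\cA\le1$ has an $\eps$-envelope with $\|w\|_\cA\le\Theta(\eps)$.
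\end{itemize}
A family $(e_\gamma)_{\gamma\in\Gamma}$ of molecules \emph{characterizes} $\symb$ if a symbol $\sigma\in M^\infty(\bR^{2d})$ lies in $\symb$ exactly when the matrix $M(\sigma)=(\langle\sigma^we_\gamma,e_{\gamma'}\rangle)$ has finite $\cA$-norm. The definitions are given in Sections 2 and 4. Every Gabor system with $V_gg\in W(\cA)$ over a relatively separated set is a family of molecules.

\medskip
\textbf{Theorem A.} (Almost diagonalization) \emph{For a solid quasi-Banach algebra $\cA$ the following are equivalent.}
\begin{itemize}
\item[(i)] \emph{Every frame of molecules characterizes $\symb$.}
\item[(ii)] \emph{Every Gabor frame $\cG(g,\frac12\bZ^{2d})$ with $V_gg\in W(\cA)$ characterizes $\symb$.}
\item[(iii)] \emph{The operators with symbols in $\symb$ are inverse-closed in $\mathcal B(L^2)$.}
\item[(iv)] \emph{$\cA$ is inverse-closed in $\mathcal B(\ell^2)$.}
\item[(v)] \emph{$\cA$ satisfies} (T) \emph{or, equivalently,} (E).
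\end{itemize}

\medskip
\textbf{Theorem B.} (Uniform constants) \emph{For a solid quasi-Banach algebra $\cA$ the following are equivalent.}
\begin{itemize}
\item[(i)] \emph{For every $R$ there is $C_R$ such that $\|\sigma\|_{\symb}\le C_R\|M(\sigma)\|_\cA$ for all $\sigma\in M^\infty$ and all frames of molecules with $\rel\Gamma\le R$, $\|e\|_\cA\le R$ and lower frame bound at least $1/R$.}
\item[(ii)] \emph{The operators with symbols in $\symb$ admit norm-controlled inversion.}
\item[(iii)] \emph{The matrix algebra $\cC_\cA$ admits norm-controlled inversion.}
\item[(iv)] \emph{$\cA$ satisfies} (UE).
\end{itemize}

\medskip
\textbf{Theorem C.} (The GRS-condition) \emph{There is a subconvolutive weight $v$ of polynomial growth such that $\ell^\infty_v$ is not inverse-closed.}

\medskip
Thus the tail condition in (T) cannot be omitted. This corrects \cite[Thm.~3.2]{GR}, where the GRS-condition alone is stated to be sufficient, and the assertion on $\ell^\infty_v$ in \cite[Ex.~3.2]{GR}. The argument given there is valid when the finite sequences are dense in $\cA$.

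By analogy with Theorem A(iv), one would expect (UE) to be equivalent to norm-controlled inversion in $\cA$. This is true for a large class of algebras (Corollary~\ref{sparse}), but not for all.

\medskip
\textbf{Theorem D.} (Norm control is not inherited) \emph{There is a solid Banach algebra that admits norm-controlled inversion and for which the statements of Theorem B fail.}

\medskip
For Banach algebras, the implication (iv)$\Rightarrow$(iii) of Theorem A is \cite[Thm.~5.3]{GR}. The implication (iii)$\Rightarrow$(i) is the usual localization argument for dual frames \cite{FG}. The remaining tools also have precedents. Inequality \eqref{env} is a one-sided pointwise form of Reiter's condition. Conjugation by slowly varying weights is used by Jaffard \cite{Ja}, and it replaces here the Bochner--Phillips method of \cite{Ba,GR}. Envelopes are constructed by discounted dynamic programming. Theorem C is a discrete form of the Wiener--Pitt phenomenon. The proof of Theorem D borrows the linearity test of \cite{BLR}, the monogamy estimate for symmetric states, and Gleason's halving argument. We do not attempt to optimize the constants in Theorem B.

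Section 2 fixes the notation, and Section 3 states the results on sequences and matrices. Section 4 relates almost diagonalization to inversion, and Section 5 proves Theorems A and B. The results of Section 3 are proved in the Appendix.

\section{Preliminaries}

\textbf{Solid Algebras.} A \emph{solid algebra} on a lattice $\Lambda\subset\bR^D$ is a quasi-Banach space $\cA$ of sequences that contains every $\delta_\lambda$ and satisfies
\[
\|a*b\|_\cA\le\|a\|_\cA\|b\|_\cA,\qquad\|a^*\|_\cA=\|a\|_\cA,\qquad a^*(x)=\overline{a(-x)} .
\]
Moreover, $|a|\le|b|$ and $b\in\cA$ must imply $a\in\cA$ and $\|a\|_\cA\le\|b\|_\cA$. By the Aoki--Rolewicz theorem we may assume that $\|\cdot\|_\cA^p$ is subadditive for some $p\in(0,1]$.

Submultiplicativity gives $1\le\|\delta_\lambda\|_\cA\le Ce^{c|\lambda|}$. For finitely supported $a\ge0$ it follows that $\|a\|_1^n=\|a^{*n}\|_1\le C_an^D\|a\|_\cA^n$. Hence $\|a\|_1\le\|a\|_\cA$ on $\cA$, as in \cite[Thm.~3.1]{GR}. We identify $a$ with its convolution operator on $\ell^2$.

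\textbf{Inversion.} A quasi-normed algebra $\mathcal B$ of Hilbert space operators is \emph{inverse-closed} if it contains the inverse of each of its elements that is invertible as an operator. It admits \emph{norm-controlled inversion} if, in addition, $\|T^{-1}\|_{\mathcal B}$ is bounded on each set $\{\|T\|_{\mathcal B}\le R,\ \|T^{-1}\|_\op\le R\}$.

\textbf{Kernels.} Fix a bounded fundamental domain $\Pi$ of $\Lambda$, and define $[z]\in\Lambda$ by $z\in[z]+\Pi$. A set $\Gamma$ is relatively separated if $\rel\Gamma=\sup_\lambda\#(\Gamma\cap(\lambda+\Pi))$ is finite. For a function $k$ on a subset of $\bR^D\times\bR^D$, let $\|k\|_\cA$ be the $\cA$-norm of the sequence
\[
\lambda\mapsto\sup\{|k(z',z)|:[z']-[z]=\lambda\}.
\]
Transposition preserves this norm. For the composition of kernels we have
\begin{equation}\label{comp}
\|k\circ k'\|_\cA\le c\,\|k\|_\cA\|k'\|_\cA ,
\end{equation}
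with $c=|\Pi|$ if the middle variable is integrated, and $c=\rel\Gamma$ if it is summed over $\Gamma$. A function $H$ belongs to $W(\cA)$ if the kernel $H(z'-z)$ has finite norm.

\textbf{Weyl Calculus.} Let $D=2d$, $\pi(x,\xi)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$ and $\vf(t)=2^{d/4}e^{-\pi|t|^2}$. The map $Vf(z)=\langle f,\pi(z)\vf\rangle$ is an isometry from $L^2(\bR^d)$ into $L^2(\bR^{2d})$. For $T=\sigma^w$ put
\[
k_T(z',z)=\langle T\pi(z)\vf,\pi(z')\vf\rangle .
\]
By \cite[Lemma 3.1]{G06}, $|k_T|$ is the modulus of a short-time Fourier transform of $\sigma$, up to a linear change of variables. Consequently $\sigma\in M^\infty$ if and only if $k_T$ is bounded, and then $T$ maps $M^1$ to $M^\infty$. Likewise $\sigma\in\symb$ if and only if $\|k_T\|_\cA<\infty$, see \cite[Thm.~4.1, (i)$\Leftrightarrow$(ii)]{GR}. We take this as the definition of $\symb$ for every solid algebra. We write $\cO_\cA$ for the class of these operators, and $\|T\|_\cA=\|\sigma\|_{\symb}=\|k_T\|_\cA$.

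\section{Discrete Quasi-Banach Algebras}

Let $\cH\ne0$ be a Hilbert space. For a matrix $T=(T_{xy})_{x,y\in\Lambda}$ with entries in $\mathcal B(\cH)$ put $d_T(x)=\sup_y\|T_{x+y,y}\|$. Let $\cC_\cA(\cH)$ be the algebra of matrices with $\|T\|_{\cC_\cA}=\|d_T\|_\cA<\infty$, acting on $\ell^2(\Lambda;\cH)$. We write $\cC_\cA$ if $\cH=\mathbb C$.

\begin{theorem}\label{qual}
The following are equivalent: {\rm(i)} $\cA$ is inverse-closed; {\rm(ii)} $\cC_\cA(\cH)$ is inverse-closed; {\rm(iii)} $\cA$ satisfies {\rm(T)}; {\rm(iv)} $\cA$ satisfies {\rm(E)}.
\end{theorem}

\begin{theorem}\label{quant}
$\cC_\cA(\cH)$ admits norm-controlled inversion if and only if $\cA$ satisfies {\rm(UE)}.
\end{theorem}

In particular, neither property depends on $\cH$. Theorems C and D hold on lattices of every rank. All four theorems are proved in the Appendix.

\begin{remark}
If the finite sequences are dense, then (T) reduces to the GRS-condition. Condition (T) also holds if $\|a*a\|_\cA\le C\|a\|_\cA\|a\|_1$ for all $a$, because this inequality, applied to $a^{*n}$, gives $r(a)\le\|a\|_1$. The standard algebras $\ell^\infty_{\langle\cdot\rangle^s}$, $s>D$, are of this kind, so Theorem C does not affect them.
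\end{remark}

\begin{corollary}\label{sparse}
Assume that $\|a1_{\{|a|<t\}}\|_1\to0$ as $t\to0$, uniformly on the unit ball of $\cA$. This holds if $\cA$ embeds in $\ell^s$ with $s<1$, or in $\ell^1_v$ with $v\to\infty$. Then {\rm(UE)} is equivalent to norm-controlled inversion in $\cA$.
\end{corollary}

\begin{proof}
One direction follows from Theorem~\ref{quant}. For the other, let $a\ge0$ and $\|a\|_\cA\le1$. Choose $t=t(\eps)$ so that $b=a1_{\{a<t\}}$ has $\|b\|_1\le\eps/2$. There are at most $1/t$ points $y$ with $a(y)\ge t$, and each has $\|\delta_y\|_\cA\le1/t$. Let $w$ be the convolution product of $(\delta_0-b/\eps)^{-1}$ and of the corresponding inverses $(\delta_0-\delta_y/(1+\eps))^{-1}$. Then $b*w\le\eps w$ and $\delta_y*w\le(1+\eps)w$, so $w$ is a $2\eps$-envelope. Norm control bounds $\|w\|_\cA$ in terms of $\eps$.
\end{proof}

\section{Almost Diagonalization}

\begin{definition}
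Let $\Gamma\subset\bR^{2d}$ be relatively separated. A family $e=(e_\gamma)_{\gamma\in\Gamma}$ in $L^2(\bR^d)$ is a \emph{family of molecules} if the kernel $(z,\gamma)\mapsto Ve_\gamma(z)$ has finite $\cA$-norm. This norm is denoted by $\|e\|_\cA$.
\end{definition}

Molecules are bounded in $M^1$, so $M(\sigma)$ is defined for all $\sigma\in M^\infty$. A Gabor system $(\pi(\gamma)g)$ is a family of molecules if and only if $Vg\in W(\cA)$. By the change-of-window inequality this is equivalent to $V_gg\in W(\cA)$; see the proof of \cite[Lemma 4.2]{GR}.

\begin{lemma}\label{calc}
The class $\cO_\cA$ is a unital $*$-algebra with $\|T\|_\op\lesssim\|T\|_\cA$ and $\|ST\|_\cA\lesssim\|S\|_\cA\|T\|_\cA$. For molecules $e$ and a matrix $B$ on $\Gamma$,
\begin{gather*}
\|(Te_\gamma)\|_\cA\lesssim\|T\|_\cA\|e\|_\cA,\qquad
\|(\langle Te_\gamma,e_{\gamma'}\rangle)\|_\cA\lesssim\|T\|_\cA\|e\|_\cA^2,\\
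\Big\|\sum B_{\gamma'\gamma}\langle\cdot,e_\gamma\rangle e_{\gamma'}\Big\|_\cA\lesssim(\rel\Gamma)^2\|B\|_\cA\|e\|_\cA^2 .
\end{gather*}
\end{lemma}

\begin{proof}
The kernel $k_I$ has Gaussian decay, hence finite norm. We have $T=V^*K_TV$, where $K_T$ is the integral operator with kernel $k_T$, so Schur's test gives the first bound. Since $V^*V=I$, each of the other kernels is a composition of the given ones, and \eqref{comp} applies.
\end{proof}

Thus $\sigma\in\symb$ always implies $\|M(\sigma)\|_\cA<\infty$. The next two propositions show that the converse is a question of inversion.

\begin{proposition}\label{dual}
Let $e$ be a frame of molecules with frame operator $S$. If $S^{-1}\in\cO_\cA$, then for all $\sigma\in M^\infty$
\[
\|\sigma\|_{\symb}\lesssim(\rel\Gamma)^2\|S^{-1}\|_\cA^2\|e\|_\cA^2\,\|M(\sigma)\|_\cA .
\]
\end{proposition}

\begin{proof}
The functions $\tilde e_\gamma=S^{-1}e_\gamma$ are molecules. Therefore $\pi(z)\vf=\sum\langle\pi(z)\vf,\tilde e_\gamma\rangle e_\gamma$ converges absolutely in $M^1$, and
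\[
k_{\sigma^w}(z',z)=\sum_{\gamma,\gamma'}V\tilde e_{\gamma'}(z')\,\langle\sigma^we_\gamma,e_{\gamma'}\rangle\,\overline{V\tilde e_\gamma(z)} .
\]
Now apply \eqref{comp}.
\end{proof}

For $S=I$ this recovers the theorem for tight frames.

\begin{proposition}\label{conv}
Let $U\in\cO_\cA$ be invertible on $L^2$, and put $e_\gamma=U\pi(\gamma)\vf$ for $\gamma\in\frac12\bZ^{2d}$. Then $e$ is a frame of molecules with $\|e\|_\cA\lesssim\|U\|_\cA$ and lower frame bound $\gtrsim\|U^{-1}\|_\op^{-2}$. If $e$ characterizes $\symb$, then $U^{-1}\in\cO_\cA$. If $\|\sigma\|_{\symb}\le C\|M(\sigma)\|_\cA$ for all $\sigma$, then $\|U^{-1}\|_\cA\lesssim C\|U\|_\cA$.
\end{proposition}

\begin{proof}
The first assertion holds because the Gaussian generates a frame over $\frac12\bZ^{2d}$. The bounded operator $T=(UU^*)^{-1}$ satisfies $\langle Te_\gamma,e_{\gamma'}\rangle=k_I(\gamma',\gamma)$, and $U^{-1}=U^*T$.
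\end{proof}

\begin{remark}
For Gabor systems over a lattice, the frame property is necessary as well. If $g\in M^1$ does not generate a frame, then by \cite[Thm.~3.1]{G07} some non-zero $f\in M^\infty$ is orthogonal to the whole system. For $f'\in M^\infty\setminus L^2$, the operator $\langle\cdot,f'\rangle f$ has zero matrix and is unbounded on $L^2$.
\end{remark}

\section{Inversion of Operators with Symbols in $\symb$}

\begin{proposition}\label{lift}
If $\cA$ satisfies {\rm(E)}, then $\cO_\cA$ is inverse-closed. If $\cA$ satisfies {\rm(UE)}, then $\cO_\cA$ admits norm-controlled inversion.
\end{proposition}

\begin{proof}
Identify $L^2(\bR^{2d})$ with $\ell^2(\Lambda;\cH)$, where $\cH=L^2(\Pi)$. For bounded $T$, the blocks of $K_T=VTV^*$ satisfy $\|K_T\|_{\cC_\cA}\lesssim\|T\|_\cA$. The reverse inequality follows from
\[
k_T(z',z)=\langle K_TV\pi(z)\vf,V\pi(z')\vf\rangle
\]
and the Gaussian decay of $V\pi(z)\vf$ away from $z$. If $T$ is invertible, then $K_T+I-K_I$ has the inverse $K_{T^{-1}}+I-K_I$. Apply Theorems \ref{qual} and \ref{quant}.
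\end{proof}

For the converse we pass to $\Lambda'=N\bZ^{2d}$, where $N$ is a large even integer. Let $\cA'$ consist of the sequences $b$ on $\Lambda'$ for which the kernel $b(\mu-\nu)$ has finite $\cA$-norm. By \eqref{comp}, $\cA'$ is a solid algebra once its norm is multiplied by a constant. In either lattice, $[z']-[z]$ differs from $z'-z$ by a bounded vector. Since translations are bounded, $\|k\|_{\cA'}\asymp\|k\|_\cA$ for all kernels.

\begin{lemma}\label{latt}
{\rm(a)} If $\cC_{\cA'}$ is inverse-closed, or admits norm-controlled inversion, then the same holds for $\cC_\cA$.

{\rm(b)} For large $N$ there is $\phi$ such that $\phi_\mu=\pi(\mu)\phi$, $\mu\in\Lambda'$, is an orthonormal family of molecules.
\end{lemma}

\begin{proof}
(a) By Section 3 the property passes to $\cC_{\cA'}(\mathbb C^J)$ for every $J$. Group the points of $\Lambda$ according to the cells of $\Lambda'$. After padding by the identity, a matrix on $\Lambda$ becomes a matrix on $\Lambda'$ with $J\times J$ blocks, for a fixed $J$. This operation respects inverses and changes norms in a bounded way.

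(b) On $\Lambda'$ we have $\pi(\mu)\pi(\nu)=\pi(\mu+\nu)$, and the Gram matrix of $(\pi(\mu)\vf)$ is the convolution by $G(\mu)=e^{-\pi|\mu|^2/2}$. The space $\ell^p$ with weight $e^{c|\mu|}$ is a convolution algebra contained in $\cA'$, with $c$ independent of $N$. For large $N$ the norm of $G-\delta_0$ in this algebra is less than $1$. The binomial series then gives a convolution root $\beta=G^{-1/2}\in\cA'$, and we take $\phi=\sum\beta(\mu)\pi(\mu)\vf$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Theorem~\ref{qual} gives (iv)$\Leftrightarrow$(v), and Proposition~\ref{lift} gives (v)$\Rightarrow$(iii). Frame operators of molecules lie in $\cO_\cA$ by Lemma~\ref{calc}, so Proposition~\ref{dual} gives (iii)$\Rightarrow$(i). The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iv). For $b\in\ell^1(\Lambda')$ put $U_b=\sum b(\mu)\pi(\mu)$. Then
\[
|k_{U_b}(z',z)|\le\sum_\mu|b(\mu)|e^{-\pi|z'-z-\mu|^2/2},\qquad\langle U_b\phi_\nu,\phi_\mu\rangle=b(\mu-\nu).
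\]
Hence $U_b\in\cO_\cA$ if and only if $b\in\cA'$. Let $b\in\cA'$ be invertible on $\ell^2$. By Wiener's lemma $b^{-1}\in\ell^1$, so $U_b^{-1}=U_{b^{-1}}$. Since $U_b$ commutes with $\pi(\frac12\bZ^{2d})$, the frame in Proposition~\ref{conv} is the Gabor frame with window $U_b\vf$. Thus (ii) gives $U_{b^{-1}}\in\cO_\cA$, that is, $b^{-1}\in\cA'$. Theorem~\ref{qual} and Lemma~\ref{latt}(a) now yield (iv).
\end{proof}

\begin{proof}[Proof of Theorem B]
Theorem~\ref{quant} gives (iii)$\Leftrightarrow$(iv), and Proposition~\ref{lift} gives (iv)$\Rightarrow$(ii). Propositions \ref{dual} and \ref{conv} give (i)$\Leftrightarrow$(ii).

(ii)$\Rightarrow$(iii). Let $P$ be the orthogonal projection onto the span of the $\phi_\mu$. For $B\in\cC_{\cA'}$ put $T_B=\sum B_{\mu\nu}\langle\cdot,\phi_\nu\rangle\phi_\mu+I-P$. Then $\|T_B\|_\cA\lesssim\|B\|_{\cC_{\cA'}}+1$. If $B$ is invertible, then $\|T_B^{-1}\|_\op\le\|B^{-1}\|_\op+1$, and $B^{-1}$ is the matrix of $T_B^{-1}$ with respect to $(\phi_\mu)$. By Lemma~\ref{calc}, $\cC_{\cA'}$ admits norm-controlled inversion. Apply Lemma~\ref{latt}(a).
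\end{proof}

\section{Appendix}

After a change of basis, $\Lambda=\bZ^D$.

\subsection{Proofs of Theorems \ref{qual} and \ref{quant}}

\begin{lemma}\label{key}
Let $a=a^*\ge0$ have a support that generates $\Lambda$, and let $\|a\|_1\le\alpha$. Let $w$ be an $\eps$-envelope and $w'$ an $\eps'$-envelope of $a$, where $\eps'\le\eps$. Put $M=\|w\|_1^{1/2}$. If $d_T\le a$, then
\[
d_{T^n}\le M\big(\|T\|_\op+3\sqrt{\alpha\eps}+M\eps'\big)^n\,w' .
\]
\end{lemma}

\begin{proof}
By \eqref{env}, a zero of $w$ would propagate along the support of $a$. Hence $w>0$, and likewise $w'>0$. Put $\rho(x,y)=w(y)/w(x)$ and
\[
k(x,y)=a(x-y)\sqrt{(\rho(x,y)-1)_+}\,.
\]
The Cauchy--Schwarz inequality and \eqref{env} give $|kf|^2\le\eps\,a*|f|^2$, so $\|k\|_\op\le\sqrt{\alpha\eps}$. The transpose $k^t$ is given by the same formula with $1/\rho$ in place of $\rho$.

Let $d_B\le a$. Since $|\sqrt\rho-1|\le\sqrt{(\rho-1)_+}+\sqrt{(1/\rho-1)_+}$, the entries of $w^{-1/2}Bw^{1/2}-B$ are bounded by $k+k^t$. For a unit vector $\xi\in\cH$ we obtain
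\[
\sum_x\|(B^n)_{x0}\xi\|\le M\|w^{-1/2}B^n(\xi\delta_0)\|_2\le M\big(\|B\|_\op+2\sqrt{\alpha\eps}\big)^n .
\]
The hypothesis on $B$ is invariant under translations and adjoints. So the right side bounds the norm of $B^n$ on $\ell^1(\Lambda;\cH)$ and, by duality, on $\ell^\infty(\Lambda;\cH)$.

Now define $\rho'$ and $k'$ from $w'$. Write $w'^{-1}Tw'=B+E$, where
\[
B_{xy}=T_{xy}\min(\rho'(x,y),1),\qquad E_{xy}=T_{xy}(\rho'(x,y)-1)_+ .
\]
Then $d_B\le a$, and $E$ has norm at most $\eps'$ on $\ell^\infty$. The entries of $B-T$ are bounded by $k'^t$, because $(1-\rho')_+\le\sqrt{(1/\rho'-1)_+}$. Thus $\|B^n\|_{\ell^\infty\to\ell^\infty}\le M\tau^n$ with $\tau=\|T\|_\op+3\sqrt{\alpha\eps}$. Expanding the power gives $\|(B+E)^n\|_{\ell^\infty\to\ell^\infty}\le M(\tau+M\eps')^n$. The $(x,0)$ entry yields $\|(T^n)_{x0}\|\le M(\tau+M\eps')^nw'(x)$, and translation gives the claim.
\end{proof}

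\emph{Sufficiency of} (E) \emph{and} (UE). Let $\|T\|_{\cC_\cA}\le R$ and $\|T^{-1}\|_\op\le R$. Then $B=I-R^{-2}T^*T$ has $\|B\|_\op\le1-R^{-4}$. Let $a$ be $d_B$ plus the indicator of the basis vectors and their negatives. Its $\cA$-norm is bounded by a constant $\alpha$. Choose first $\eps$ and $w$, then $\eps'$ and $w'$, so that $3\sqrt{\alpha\eps}$ and $M\eps'$ are at most $R^{-4}/3$. Lemma~\ref{key} gives $\sum_nd_{B^n}\le3R^4Mw'$. Hence $T^{-1}=R^{-2}\sum B^nT^*\in\cC_\cA(\cH)$. Under (UE) all the bounds depend only on $R$.

\emph{The other implications of Theorem~\ref{qual}.} For (ii)$\Rightarrow$(i), consider convolution matrices. Assume (i), and let $a\ge0$ and $0<t<1/\|a\|_1$. Then $\sum t^na^{*n}=(\delta_0-ta)^{-1}\in\cA$, so $t^n\|a^{*n}\|_\cA$ is bounded by solidity. Thus $r(a)\le\|a\|_1$, and (T) follows.

Assume (T). By the GRS-condition, $v(x)=e^{-\eta|x|}$ lies in $\cA$ for every $\eta>0$. Choose $F$ so that $b=|a|1_{\Lambda\setminus F}$ has $r(b)<\eps$, and put $w=v*\sum_{n\ge0}\eps^{-n}b^{*n}$. Then $b*w\le\eps w$ and $w(x-y)\le e^{\eta|y|}w(x)$. For small $\eta$, therefore, $w$ is a $2\eps$-envelope of $a$.

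\emph{Necessity of} (UE). Norm control passes from $\cC_\cA(\cH)$ to $\cC_\cA$. Fix $\eps$ and put $q=1/(1+\eps)$. Let $\mathcal P$ be the set of matrices $P$ with non-negative entries, row sums at most $q$, and $\|P\|_{\cC_\cA}\le1/\eps$. The sequence $\beta_n=\sup_{\mathcal P}\|P^n\|_{\cC_\cA}$ is submultiplicative, so $\varrho=\lim\beta_n^{1/n}$ exists.

Schur's test gives $\|P^m\|_\op\le\tau_m:=(q^m\beta_m)^{1/2}$. Apply norm control to $I-P^m/(2\tau_m)$. All terms of its Neumann series are non-negative, so $\beta_{mn}\le C_m(2\tau_m)^n$. Hence $\varrho^m\le2\tau_m$. Letting $m\to\infty$ gives $\varrho\le\sqrt{q\varrho}$, and so $\varrho\le q<1$. Thus $\Theta(\eps)=(\sum_{n\ge0}\beta_n^p)^{1/p}$ is finite.

Let $a\ge0$ and $\|a\|_\cA\le1$. Consider the equation
\[
w(x)=\delta_0(x)+\max_{J\subset\Lambda}\frac{\sum_{y\in J}a(x-y)w(y)}{\eps+\sum_{y\in J}a(x-y)}
\]
in real $\ell^\infty$. The maximum exists because $\{0,1\}^\Lambda$ is compact. The right side is a contraction with constant $q$, so there is a solution, and $J=\emptyset$ shows that $w\ge\delta_0$. The choice $J=\{y:w(y)>w(x)\}$ gives \eqref{env}. Choosing a maximizer for each $x$ gives $w=\delta_0+Pw$ with $P\in\mathcal P$. Therefore $w\le\sum d_{P^n}$ and $\|w\|_\cA\le\Theta(\eps)$.\qed

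\subsection{Proof of Theorem C}

Let $x_j=2^{2^j}e_1$ and $c(x)=(1+|x|)^{-D-1}$, and put
\[
b=\sum_{j\ge1}2^{-j-1}(\delta_{x_j}+\delta_{-x_j}),\qquad u=c*\sum_{m\ge0}(m+1)^{-2}3^{-m}b^{*m}.
\]
The sequences $c$ and $(m+1)^{-2}$ are subconvolutive, so $u*u\le Cu$. Also $u\ge c$. Thus $v=1/u$ has polynomial growth, and $\ell^\infty_v$ is a solid Banach algebra containing $b$, with a suitably scaled norm.

Fix $n$, and let $x=x_{J+1}+\dots+x_{J+n}$ and $\beta=\prod_{j=J+1}^{J+n}2^{-j-1}$. Then $b^{*n}(x)\ge n!\beta$. On the other hand $c*b^{*m}(x)=\bE\,c(x-S_m)$, where $S_m$ is the sum of $m$ independent steps with law $b$. The probability that all of $x_{J+1},\dots,x_{J+n}$ occur among the steps is at most $n!\binom mn\beta$.

If one of them does not occur, then $x-S_m=\sum k_lx_l$ with $\sum|k_l|\le m+n$ and $k_l\ne0$ for some $l>J$. For $m+n<|x_J|$, the largest such $l$ gives
\[
|x-S_m|\ge|x_l|-(m+n)|x_{l-1}|\ge|x_J| .
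\]
Consequently, as $J\to\infty$,
\[
u(x)\le n!\beta\sum_m\binom mn3^{-m}+O(1/|x_J|)=n!\beta\big(3\cdot2^{-n-1}+o(1)\big).
\]
Hence $\sup b^{*n}/u\ge2^{n+1}/3$. Since $\|b\|_1=1$, the element $\frac32\delta_0-b$ is invertible on $\ell^2$. Its inverse dominates $(2/3)^{n+1}b^{*n}$ for every $n$, so it is not in $\ell^\infty_v$.\qed

\subsection{Proof of Theorem D}

We first build random variables on a finite cyclic group for which every approximate character is close to a true one. We then lift them to $\bZ^D$ and let them generate the algebra.

We say that $Z$ is \emph{$\delta$-hidden} in $Y$ if adding an independent copy of $Z$ changes the law of $Y$ by at most $\delta$ in $\ell^1$. We write $\Sigma(\zeta)$ for the sum of the points of a Poisson process with intensity $\zeta$.

\medskip
\textbf{Step 1. A finite model.} Fix $k\ge3$, and put $N=10^k$ and $\theta_j=10^{j-k-1}$ for $1\le j\le k$. The integer $K$ is taken sufficiently large in terms of $k$. Let
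\[
\cF_k=\{1,\dots,K\},\qquad\cF_i=(\cF_{i+1})^N,\qquad K_i=\#\cF_i .
\]
For $i\le i'$, an element of $\cF_i$ is a tuple of $N^{i'-i}$ elements of $\cF_{i'}$, which we call its \emph{components}. Choose distinct odd primes $q_x$, $x\in\cF_1$, with $\sum1/q_x\le1/k$. Put $Q=\prod q_x$ and $G=\bZ/Q=\bigoplus_x\bZ/q_x$.

For $F\in\cF_i$, let $H_F$ be the sum of the $\bZ/q_x$ over all $x$ that have $F$ as a component. Thus $H_F\subset H_E$ if $E$ is a component of $F$. Let $U_F$ be uniform on $H_F$, and let $\nu_i$ be the law of $U_F$ when $F$ is uniform in $\cF_i$. Define
\[
Z_j=\Sigma\Big(\sum_{i\le j}K_i^{\theta_j}\nu_i\Big),\qquad1\le j\le k .
\]
The following fact will be used repeatedly.
\begin{itemize}
\item[(H)] If $\zeta\le\sum_{i\le j}K_i^{\theta_j/3}\nu_i$, then $\Sigma(\zeta)$ is $1/k$-hidden in $Z_j$. So is a variable with law $\zeta$, if $\zeta$ is a probability measure.
\end{itemize}
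Indeed, let $\zeta_0$ be the intensity defining $Z_j$, and put $I=\int(d\zeta/d\zeta_0)^2d\zeta_0$. Then $I\le\sum_iK_i^{-\theta_j/3}$. The $\chi^2$-divergence of the augmented point process from the original one is $e^I-1$ in the first case and $I$ in the second. In particular, $Z_i$ is $1/k$-hidden in $Z_j$ for $i<j$.

\begin{lemma}\label{rigid}
Let $j\le k-2$ and $0<\eta\le10^{-4}$. Let $\cZ$ be the convex set of laws that are $1/k$-hidden in $Z_{j+2}$. Assume that $\psi:G\to\bT$ satisfies
\[
\bE|\psi(Z+Z')-\psi(Z)\psi(Z')|\le\eta
\]
whenever the law of $Z$ and the conditional laws of $Z'$ given $Z$ lie in $\cZ$. Then some character $\gamma$ of $G$ satisfies $|\bE(\psi\bar\gamma)(Z_j)-1|\le10\sqrt\eta+2/k$.
\end{lemma}

\begin{proof}
Put $\theta=\theta_{j+2}$ and $\eta_1=10\sqrt\eta$. Then $\theta_j=\theta/100$ and $K_{i+1}\le K_i^{\theta/100}$. Call a subset of $\cF_i$, $i\le j+2$, \emph{large} if its density is at least $K_i^{-\theta/3}$. By (H), if $F$ is uniform in a large set, then the law of $U_F$ is in $\cZ$. For independent $Z,Z'$ write $\Delta(Z,Z')$ for the expectation in the hypothesis.

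\emph{Local characters.} Call $E\in\cF_{j+1}\cup\cF_{j+2}$ \emph{regular} if $\Delta(U_E,Z)\le\eta$ for all $Z$ with law in $\cZ$. In each of the two families, the set of irregular elements is not large. Otherwise we could choose $E$ uniformly in it, take $Z'$ with a violating law depending on $E$, and contradict the hypothesis.

If $E'\in\cF_{j+2}$ is regular, then the set of $E\in\cF_{j+1}$ with $\Delta(U_{E'},U_E)>\eta$ is not large. Call $E\in\cF_{j+1}$ \emph{good} if it is regular and has a component $E'\in\cF_{j+2}$ with $\Delta(U_{E'},U_E)\le\eta$. The proportion of $E$ without a regular component is at most $(K_{j+2}^{-\theta/3})^N=K_{j+1}^{-\theta/3}$. So the proportion that is not good is at most
\[
(2+K_{j+2})K_{j+1}^{-\theta/3}\le K_{j+1}^{-\theta/4}.
\]

Let $E$ be good, and let $u,u'$ be independent and uniform on $H_E\subset H_{E'}$. Evaluating $\psi(U_{E'}+u+u')$ in two ways gives $\Delta(u,u')\le3\eta$. For the Fourier coefficients on $H_E$, this implies $\operatorname{Re}\sum|\hat\psi|^2\hat\psi\ge1-3\eta$. Hence $\bE|\psi(u)-\gamma_E(u)|\le\sqrt{6\eta}$ for some character $\gamma_E$ of $H_E$.

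Suppose that $Z,Z'$, possibly dependent, have laws in $\cZ$ and that $Z-Z'\in H_E$. If $u$ is independent of $(Z,Z')$, then so is $u+Z-Z'$, and it is again uniform. Regularity, applied to both sides of $u+Z=(u+Z-Z')+Z'$, gives
\begin{equation}\label{loc}
\bE\big|\psi(Z)\overline{\psi(Z')}-\gamma_E(Z-Z')\big|\le2\eta+2\sqrt{6\eta}\le\eta_1-\eta .
\end{equation}

\emph{Gluing.} Let $E,E'$ be good and $i\le j$. Consider the set of $F\in\cF_i$ such that $H_F\subset H_E$ and $\gamma_E\ne\gamma_{E'}$ on $H_F\cap H_{E'}$. We claim that it is not large. Otherwise choose $F$ uniformly in it, and put $Z'=U_F$ and $Z=Z'+u$, with $u$ uniform on $H_F\cap H_{E'}$. Then \eqref{loc}, for $E$ and for $E'$, gives $\bE|\gamma_E(u)-\gamma_{E'}(u)|\le2\eta_1<1$. This is impossible, since a non-trivial character has mean zero.

Call $F\in\cF_i$, $i\le j$, \emph{fine} if it has a good component and lies in none of these exceptional sets. The proportion of $F$ that is not fine is at most $K_i^{-\theta/4}+K_{j+1}^2K_i^{-\theta/3}\le2K_i^{-\theta/4}$. Define $\gamma$ on $\bZ/q_x$ as $\gamma_E$, for some good component $E$ of $x$, and as $1$ if there is none. If $F$ is fine and $E$ is a good component of $F$, then $\gamma=\gamma_E$ on $H_F$.

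\emph{Halving.} Let $\zeta$ be the part of the intensity of $Z_j$ that comes from fine $F$. The omitted mass is at most $2\sum_iK_i^{\theta/100-\theta/4}\le1/k$. Assign to each fine $F$ one good component, and split $\zeta=\sum_E\zeta_E$ accordingly. Put $\lambda(\zeta')=\bE(\psi\bar\gamma)(\Sigma(\zeta'))$ and $R=4K_{j+1}^2$. For $\zeta',\zeta''\le R\zeta$, fact (H) and the hypothesis give
\begin{equation}\label{mult}
|\lambda(\zeta'+\zeta'')-\lambda(\zeta')\lambda(\zeta'')|\le\eta .
\end{equation}
We claim that $|\lambda(s\zeta')-1|\le\eta_1$ if $\zeta'$ is a sum of at most $2^n$ of the $\zeta_E$ and $0\le s\le R/4^n$. For $n=0$ this follows from \eqref{loc} with $Z'=0$, since $|\psi(0)-1|\le\eta$. Assume the claim for $n$. As $\eta_1\le0.1$, inequality \eqref{mult} yields
\[
|\lambda(s\zeta')-1|\le\big(|\lambda(2s\zeta')-1|+\eta\big)/1.9\qquad(s\le R/4^n).
\]
Two applications give $|\lambda(s\zeta')-1|\le\eta_1/3$ for $s\le R/4^{n+1}$. One more use of \eqref{mult} proves the claim for $n+1$. Taking the least $n$ with $2^n\ge K_{j+1}$, we get $|\lambda(\zeta)-1|\le\eta_1$.
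\end{proof}

\textbf{Step 2. The algebra.} We lift the $Z_j$ to $\bZ^D$, successively for $k=3,4,\dots$. Put
\[
X_j=y_j+Pn_je_1 .
\]
Here $y_j$ is uniform on the cube $|y|_\infty\le l_j$. The independent integer $n_j$ has residue $Z_j$ modulo $Q$, and given its residue it is uniform in $[-L_j,L_j]$, where $Q$ divides $2L_j+1$. We call the symmetric laws $m_j$ of the $X_j$ the \emph{levels} of \emph{block} $k$, and we denote their average by $\mu_k$. Block $0$ has the single level $\mu_0$, which is uniform on $\{-1,0,1\}^D$. Levels are ordered first by $k$ and then by $j$.

Let $l_0$ bound the supports of the earlier blocks, and put $L_0=Q$. We choose $l_1,\dots,l_k,P,L_1,\dots,L_k$ in this order, each sufficiently large compared with all previous data. Then $P\ge k^2l_k$ and the following hold.
\begin{itemize}
\item[(L1)] If $(y,n)$ is random, $|y|_\infty\le l_{j-1}$, $|n|\le L_{j-1}$, and $n\bmod Q$ is $\delta$-hidden in $Z_j$, then $y+Pne_1$ is $(\delta+1/k)$-hidden in $X_j$. In particular, every earlier level is $2/k$-hidden in $X_j$.
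\item[(L2)] There is a radius $R_j$ such that all earlier levels are supported in $|x|\le R_j/k$, while $m_j$ and all later levels have mass at most $1/k$ in $|x|\le kR_j$.
\end{itemize}

Let $\Omega_n$ consist of the countable convex combinations of convolution products of at most $n$ of the $\mu_k$. An \emph{atom of order} $n\ge1$ is a probability measure dominated by $2^n\omega$ for some $\omega\in\Omega_n$. Define $\cA$ by
\[
\|a\|_\cA=2\inf\Big\{\sum_nnt_n:\ |a|\le\sum_nt_n\rho_n,\ t_n\ge0,\ \rho_n\text{ an atom of order }n\Big\}.
\]
The atoms of a given order are closed under countable convex combinations, and orders add under convolution. Hence $\cA$ is a solid Banach algebra with $\|\mu_k\|_\cA\le2$. The powers of $\mu_0$ show that it contains every $\delta_x$.

If $|a|\le\sum t_n\rho_n$, write $|a|=\sum t_nf\rho_n$ with $0\le f\le1$, and put $s_n=\|f\rho_n\|_1$. Then $f\rho_n/s_n$ is an atom of order $n+\lceil\log_2(1/s_n)\rceil$, and $s_n$ times this order is at most $3n$. So, at the cost of a factor $3$, we may assume $\sum t_n=\|a\|_1$. It follows that
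\begin{equation}\label{diff}
\|a*b\|_\cA\le3\big(\|a\|_\cA\|b\|_1+\|a\|_1\|b\|_\cA\big).
\end{equation}

\textbf{Step 3. Failure of (UE).} Let $w$ be a $\frac14$-envelope of $\mu_k$. If $0\le b\le\mu_k$ and $\|b\|_1\le\frac14$, then $b*w\le w/2$, and hence $b^{*n}\le2^{-n}w$.

Fix $n$ and let $k\to\infty$. For $x=y+Pme_1$ with $|y|_\infty<P/2$, let $s(x)$ be the set of $x'\in\cF_1$ with $q_{x'}\nmid m$. Let $b_x$ be the restriction of $\mu_k$ to the points $z$ with $s(z)\subset s(x)$. Let $S$ be the sum of $n$ independent variables with law $\mu_k$.

Given the elements $F$ drawn in the Poisson processes, the residue of $S$ in $G$ is uniform on $\sum H_F$. With probability at least $1-1/k$, therefore, $s(S)$ contains the corresponding sets of all $n$ summands. The expected density of $s(S)$ in $\cF_1$ is at most $n\sum_iN^{i-1}K_i^{\theta_k-1}\le n/k$. For a further independent variable $X$ with law $\mu_k$, the set $s(X)$ contains a uniformly distributed element of $\cF_1$, except with probability $2/k$. This element comes from the term $\nu_1$ of the intensity. Hence $\bE\|b_S\|_1\le(n+2)/k$, and
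\[
2^{-n}\|w\|_1\ge\sum_{x:\ \|b_x\|_1\le1/4}b_x^{*n}(x)\longrightarrow1 .
\]
Since $n$ is arbitrary, (UE) fails.

\medskip
\textbf{Step 4. Reduction to characters of an ultrapower.} Let $\cL$ be the ultrapower of $\ell^1(\bZ^D)$ along a free ultrafilter on the indices $r\in\mathbb N$. It is a commutative unital Banach algebra. Limits are now taken along the ultrafilter, and the index $r$ is usually suppressed. We shall prove that
\begin{equation}\label{claim}
|\Phi(a)|\le\lim\|\hat a_r\|_\infty
\end{equation}
for every character $\Phi$ of $\cL$ and every sequence $a=(a_r)$ that is bounded in $\cA$.

This implies norm control. Indeed, for $\tau<1$ and $R>0$ there is $n_0$ such that each $a$ with $\|a\|_\cA\le R$ and $\|\hat a\|_\infty\le\tau$ has $\|a^{*n}\|_1\le1/12$ for some $n\le n_0$. Otherwise a sequence of counterexamples would have spectral radius at least $1$ in $\cL$, contrary to \eqref{claim}. By \eqref{diff} and induction, $\|a^{*nm}\|_\cA\le2^{1-m}\|a^{*n}\|_\cA$. So $\sum_m\|a^{*m}\|_\cA$ is bounded in terms of $R$ and $\tau$. Apply this to $\delta_0-R^{-2}b^**b$, where $\|b\|_\cA\le R$ and $\|b^{-1}\|_\op\le R$.

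Both sides of \eqref{claim} are continuous on $\cL$. We may therefore assume that $a_r=f_r\omega_r$, with $|f_r|\le C$ and $\omega_r\in\Omega_n$ for a fixed $n$. Let $\pi_r(k)$ be the weight in $\omega_r$ of the products whose highest block is $k$. Choose $\kappa_r\to\infty$ so slowly that $\sum_{k\le\kappa_r}|\pi_r(k)-\lim\pi_r(k)|\to0$. The part of $a_r$ with $k\le\kappa_r$ then converges in $\ell^1$ to some $a^0$.

Expand a product with $k>\kappa_r$ into products of levels. Except with probability $n^2/k$ the highest level occurs only once, and then by (L1) the product is within $2n/k$ of that level. Each level is the highest with probability at most $n/k$. Thus, in $\cL$,
\[
a=a^0+f\sum_jp_jm_j,\qquad|f|\le C,\quad\sum_jp_j\le1,\quad\max_jp_j\to0,
\]
where $j$ now runs over the levels of the blocks $k>\kappa_r$.

Let $a^{<j}$ consist of $a^0$ and the terms below level $j$. By (L2), $a^{<j}=e^{-|x|^2/R_j^2}a$ in $\cL$. Multiplication by a positive definite function averages the Fourier transform, so
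\begin{equation}\label{cut}
\lim\|\widehat{a^{<j}}\|_\infty\le\lim\|\hat a\|_\infty .
\end{equation}

The \emph{band} $(s,t]$ is the sum of those $p_jm_j$ for which $\sum_{i\le j}p_i\in(s,t]$. Its mass is at most $t-s+o(1)$. We say that $\Phi$ vanishes on a band if it annihilates all products of the band with bounded functions. Let $t$ be the least $s\in[0,1]$ such that $\Phi$ vanishes on $(s,1]$. If $t=0$, then $\Phi(a)=\Phi(a^0)$ is a value of $\widehat{a^0}$, and \eqref{claim} follows from \eqref{cut}.

Let $t>0$ and $0<\eps<t$. There are $t-\eps<s_1<s_2<t$ such that $\Phi$ vanishes neither on $(s_1,s_2]$ nor on $(s_2,t]$. Let $Y'$ and $Y$ have these two bands, normalized, as their laws. Let $j$ be the first level with $\sum_{i\le j}p_i>t-\eps$. We move it up by at most two, if necessary, so that $j+2$ lies in the same block. Then $|\Phi(a)-\Phi(a^{<j})|\le C\eps$. By \eqref{cut} it remains to find characters $\gamma_r$ of $\bZ^D$ with
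\begin{equation}\label{goal}
\Phi(a^{<j})=\lim\sum_xa_r^{<j}(x)\gamma_r(x).
\end{equation}

\textbf{Step 5. Pointwise multiplicativity.} From now on \emph{hidden} means $\delta_r$-hidden with $\delta_r\to0$, and $\approx$ means that the expected absolute difference tends to zero. By (L1), $X_j$ is hidden in $X_{j+2}$, which is hidden in $Y'$, which is hidden in $Y$. The relation is transitive.

Let $m$ be the law of $Y$. The Riesz theorem in the ultraproduct of the spaces $L^2(m)$ gives functions $h$ with $\Phi(fm)=\lim\bE f(Y)h(Y)$ for bounded $f$. Since $\|\Phi\|=1$, we may truncate so that $|h|\le1$. Also $c=\lim\bE|h(Y)|^2>0$. Put
\[
\psi(z)=c^{-1}\,\bE\,h(Y+z)\overline{h(Y)} .
\]
Let $Z$ be hidden in $Y$, with law $\zeta$, and let $f$ be bounded. Then $(f\zeta)*(\bar hm)$ is dominated in $\cL$ by a multiple of $m$. Applying $\Phi$ to it gives
\begin{equation}\label{rep}
\Phi(f\zeta)=\lim\bE f(Z)\psi(Z).
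\end{equation}
In particular $\bE(|\psi(Z)|-1)_+\to0$.

Let $Z,Z'$ be independent and hidden in $Y$, and put $q(z,z')=\psi(z+z')-\psi(z)\psi(z')$. By \eqref{rep} and the multiplicativity of $\Phi$,
\begin{equation}\label{weak}
\sup_{|f|,|g|\le1}|\bE f(Z)g(Z')q(Z,Z')|\to0 .
\end{equation}
We upgrade this to $q(Z,Z')\approx0$. Fix $n$, take independent copies $Z^1,\dots,Z^n$ of $Z'$, and put
\[
S=Y+Z+\sum_iZ^i,\qquad W_i=h(S-Z-Z^i)\,q(Z,Z^i).
\]
The variable $S-Z-Z^i$ is independent of $(Z,Z^i)$ and has asymptotically the law of $Y$. With \eqref{weak} this gives
\[
\bE\,h(S)\overline{W_i}=c\,\bE\,\psi(Z+Z')\overline{q(Z,Z')}+o(1)=c\,\bE|q(Z,Z')|^2+o(1).
\]
For $i\ne i'$, condition on all variables except $Z$ and $Z^i$. Then $W_i\overline{W_{i'}}$ has the form $f(Z)g(Z^i)q(Z,Z^i)$ with bounded $f$ and $g$, so $\bE W_i\overline{W_{i'}}\to0$. Averaging over $i$ yields $c\lim\bE|q(Z,Z')|^2\le C/\sqrt n$. As $n$ is arbitrary, $q(Z,Z')\approx0$.

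In particular, $\psi(Y'+Z)\approx\psi(Y')\psi(Z)$ if $Z$ is hidden in $Y'$ and independent of it. By \eqref{rep}, $\lim\bE|\psi(Y')|>0$. Taking absolute values gives $\bE|\psi(Z)|\to1$, and so $|\psi(Z)|\approx1$.

Suppose now that $Z$, and the conditional laws of $Z'$ given $Z$, are uniformly hidden in $Y'$. Then $(Y'+Z',Z)$ has asymptotically the law of $(Y',Z)$, and $Z+Z'$ is hidden in $Y'$. Therefore
\[
\psi(Y')\psi(Z+Z')\approx\psi(Y'+Z'+Z)\approx\psi(Y'+Z')\psi(Z)\approx\psi(Y')\psi(Z')\psi(Z).
\]
Since $Y'$ is independent of $(Z,Z')$, we conclude that
\begin{equation}\label{strong}
\psi(Z+Z')\approx\psi(Z)\psi(Z').
\end{equation}
This holds for every sequence of such pairs, and hence uniformly over any family of uniformly hidden pairs. We replace $\psi$ by $\psi/|\psi|$, and by $1$ where $\psi=0$. This preserves \eqref{rep} for variables hidden in $Y'$, and it preserves \eqref{strong}.

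\medskip
\textbf{Step 6. Identification of the character.} We need an elementary fact. If $f:\bZ\to\bT$ satisfies $|f(n+n')-f(n)f(n')|\le\eta$ for $|n|,|n'|\le L$, then $f$ is within $O(\eta)$ of a character on $[-L,L]$.

To see this, we may assume that $\eta$ is small and $f(1)=1$. Choose a real argument $\phi$ of $f$ on $[0,2L]$ with $\phi(0)$ and all increments $O(\eta)$. For $0\le n,n'\le L$, the defect $\phi(n+n')-\phi(n)-\phi(n')$ lies within $O(\eta)$ of $2\pi\bZ$ and varies by $O(\eta)$ at each step. Hence it is $O(\eta)$. Subtract a linear function so that $\phi(L)=0$. Then $2\phi(n)=\phi(2n\bmod L)+O(\eta)$, and so $\max_{[0,L]}|\phi|=O(\eta)$. Finally $f(-n)=\overline{f(n)}+O(\eta)$.

Regard $\psi$ as a function on $\bZ^D\times\bZ$ through $(y,n)\mapsto y+Pne_1$. By (L1), the points of the box
\[
B=\{(y,n):|y|_\infty\le l_{j+1},\ |n|\le L_{j+1},\ Q\mid n\}
\]
are uniformly hidden in $X_{j+2}$. By \eqref{strong} and the fact just proved, used in each coordinate, there is a character $\chi$ of $\bZ^D\times\bZ$ with $\psi-\chi\to0$ uniformly on $B$.

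For $z\in G$ with representative $\tilde z\in[0,Q)$, put $\psi_0(z)=(\psi\bar\chi)(0,\tilde z)$. Laws in $\cZ$ lift to laws hidden in $X_{j+2}$, and the carry $(0,\tilde z+\tilde z'-\widetilde{z+z'})$ lies in $B$. Thus \eqref{strong} shows that $\psi_0$ satisfies the hypothesis of Lemma~\ref{rigid} with $\eta\to0$. Hence $\psi_0(Z_j)\approx\gamma_0(Z_j)$ for a character $\gamma_0$ of $G$. Since $(y_j,n_j)-(0,\tilde Z_j)\in B$, we obtain
\[
\psi(X_j)\approx\chi(y_j,n_j)\gamma_0(Z_j)=e^{2\pi i(\xi\cdot y_j+\xi'n_j)}
\]
for some $\xi\in\bR^D$ and $\xi'\in\bR$. Change $\xi_1$ by at most $1/P$ so that $P\xi_1\equiv\xi'\pmod1$. As $l_j/P\to0$, the character $\gamma(x)=e^{2\pi i\xi\cdot x}$ satisfies $\psi(X_j)\approx\gamma(X_j)$.

If $Z$ is hidden in $X_j$, then $\psi(X_j)\psi(Z)\approx\psi(X_j+Z)\approx\gamma(X_j+Z)$, and so $\psi(Z)\approx\gamma(Z)$. By (L1), $a^{<j}$ is a bounded function times a law hidden in $X_j$. Now \eqref{rep} gives \eqref{goal}. Thus $\cA$ admits norm-controlled inversion, while by Step 3 it violates (UE).\qed

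\end{document}
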